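\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wM}{\widetilde{M}}

\begin{document}
\title[Non-ergodicity in bounded rank]{Non-ergodicity of $\Z^d$-covers of square-tiled surfaces in bounded rank}
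\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the linear flow on a holonomy free $\Z^d$-cover of a square-tiled surface with Zariski dense monodromy is non-ergodic in almost every direction as soon as $\lambda_2+\dots+\lambda_{d+1}>1$. Rank $12$ suffices in every genus, and rank $2$ suffices in the hyperelliptic components. This follows from a sharp threshold for a measurable splitting of the maximal cover.
\end{abstract}
\maketitle

\section{Introduction}

Periodic billiards such as the wind-tree model unfold to $\Z^d$-covers of compact translation surfaces. An unramified $\Z^d$-cover $\wM_\gamma$ of $(M,\omega)$ is given by a tuple $\gamma\in H_1(M,\Z)^d$, whose entries we always take linearly independent. The cover is \emph{holonomy free} if these entries lie in $\ker(\hol)$, where $\hol(\xi)=\int_\xi\omega$.

Ergodicity of a typical directional flow is known for $\Z$-covers of Veech surfaces with infinite strips (\cite{HW}), for connected covers with vanishing Lyapunov exponents (\cite{FS}) and for certain generic branched covers (\cite{BL}). On the other hand, Fr\k{a}czek and Ulcigrai \cite{FU} proved non-ergodicity for the wind-tree model and for $\Z$-covers of square-tiled surfaces of genus two. Fr\k{a}czek and Hubert \cite[Theorem~1.1]{FH} extended this to every genus $g$: if a square-tiled surface has $p>1$ positive Lyapunov exponents, then its holonomy free $\Z^d$-covers with $d\geq 2g-1-p$ are non-ergodic in almost every direction. Their obstruction, like the invariant functions of Tumarkin \cite{Tu}, comes from a dimension count between $\gamma$ and the stable space of the Kontsevich-Zorich cocycle. This count never gives a rank below $g-1$.

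We obtain a bound on the rank that does not grow with the genus. A square-tiled surface has \emph{Zariski dense monodromy} if its affine group acts on $\ker(\hol)\subset H_1(M,\R)$ through a Zariski dense subgroup of $Sp(2g-2,\R)$. By Eskin, Filip and Wright \cite[Theorems~1.1--1.3]{EFW}, in each component of a stratum this holds for all square-tiled surfaces outside finitely many proper affine invariant submanifolds. The non-negative Lyapunov exponents of such a surface are $1=\lambda_1>\lambda_2>\dots>\lambda_g>0$, so the condition of \cite{FH} reads $d\geq g-1$.

\begin{theorem}\label{thm:main}
Let $(M,\omega)$ be a square-tiled surface of genus $g>1$ with Zariski dense monodromy. Suppose that $d\geq g-1$, or that $d<g-1$ and
\[\lambda_2+\dots+\lambda_{d+1}>1.\]
Then for every holonomy free $\Z^d$-cover $\wM_\gamma$ and a.e.\ direction, the directional flow is not ergodic. Moreover, it has a measurable first integral $\wM_\gamma\to\R$ which is injective on almost every fiber of $\wM_\gamma\to M$.
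\end{theorem}

\begin{corollary}\label{cor:main}
For a square-tiled surface with Zariski dense monodromy, the conclusion of Theorem~\ref{thm:main} holds in each of the following cases:
\begin{itemize}
\item[(i)] $d\geq 12$;
\item[(ii)] $d\geq 7$ and $g\geq 43$;
\item[(iii)] $d\geq 2$ and the surface lies in $\mathcal H^{hyp}(2g-2)$ or $\mathcal H^{hyp}(g-1,g-1)$.
\end{itemize}
\end{corollary}

\begin{remark}
The hypothesis on monodromy is absent from \cite{FH}, but a bound independent of the genus needs some hypothesis of this kind. Grivaux and Hubert \cite{GH} give pillow-tiled surfaces of arbitrarily large genus whose Lyapunov exponents all vanish. Their orientation covers are square-tiled. By \cite[Theorem~4.17]{FS}, they have holonomy free covers of arbitrarily large rank which are ergodic in a.e.\ direction.

Note also that Theorem~\ref{thm:main} is not explained by transience. If the surface has a one-cylinder direction, all its holonomy free covers are recurrent in a.e.\ direction (\cite[Corollary~7.2]{FH}).
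\end{remark}

Theorem~\ref{thm:main} follows from a structural result whose threshold is sharp. Consider a \emph{maximal} holonomy free cover, that is, one of rank $2g-2$. Its \emph{return exponent} $\rho\in[0,1]$ is defined in \eqref{eq:rho}. Roughly, a typical orbit of length $T$ spends time $T^\rho$ near its starting point. We say that the maximal cover \emph{splits} over $\wM_\gamma$ if its projection to $\wM_\gamma$ has a measurable section commuting with the flows.

\begin{theorem}\label{thm:sharp}
Let $(M,\omega)$ be as in Theorem~\ref{thm:main} and let $\wM_\gamma$ be a holonomy free $\Z^d$-cover with $d\leq g-1$.
\begin{itemize}
\item[(i)] If $\lambda_2+\dots+\lambda_{d+1}>1-\rho$, then in a.e.\ direction the maximal cover splits over $\wM_\gamma$ and the conclusion of Theorem~\ref{thm:main} holds.
\item[(ii)] If $\lambda_2+\dots+\lambda_{d+1}<1-\rho$, then in a.e.\ direction it does not split.
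\end{itemize}
\end{theorem}

Both parts hold more generally for Zariski dense rational pieces of the homology of Veech surfaces (Theorems~\ref{thm:crit} and~\ref{thm:conv}).

Under renormalization the span of $\gamma$ approaches the sum of the $d$ fastest Oseledets lines. This sum defines an $\R^d$-extension of the flow, which we call the Oseledets extension. If it is ergodic, the ratio ergodic theorem bounds the sum of the $d$ exponents by $1-\rho$. If it is not, we show that its $d$ coordinates control the whole homology class of an orbit segment, and we transfer this control to $\gamma$. The second step combines Lusin's theorem with a drift argument, a scheme due to Ratner \cite{Ra} and developed in \cite{BQ} and \cite{EMi}.

In case (ii) we also prove that the Oseledets extension is ergodic. We do not prove that the cover $\wM_\gamma$ itself is ergodic there. We do not treat the case of equality, and we do not claim that the rank $12$ is optimal.

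\subsection{Organization of the paper}
Sections~\ref{sec:covers}, \ref{sec:cocycles} and~\ref{sec:teich} set up covers, essential values and renormalization. The non-ergodicity criterion is proved in Section~\ref{sec:nonerg}. Section~\ref{sec:rec} deals with recurrence and with the other side of the threshold. The statements above are deduced in Section~\ref{sec:sq}. Two technical lemmas on the Oseledets flag are proved in Appendix~\ref{app}.

\section{$\Z^d$-covers of Veech surfaces}\label{sec:covers}

Let $(M,\omega)$ be a compact connected Veech surface of genus $g>1$ and let $\mu$ be its normalized area. We write $\PP$ for the circle of unoriented directions and $(\varphi^\theta_t)$ for the flow in direction $\theta$, oriented in any Borel way. This flow is ergodic for a.e.\ $\theta$ (\cite{Ve}). The orbit segment from $x$ to $\varphi_t^\theta x$ is denoted by $c^\theta_{x,t}$, and $|c|$ is the length of a path $c$. On $\R^k$ we use the maximum norm $|\cdot|$.

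Let $\Gamma$ be a finite index subgroup of the orientation preserving affine group. We take $\Gamma$ torsion free, for instance acting trivially on $H_1(M,\Z/3\Z)$. Then the derivative $A\mapsto DA$ embeds $\Gamma$ as a non-uniform lattice in $PSL(2,\R)$. We make the following assumption everywhere except in Section~\ref{sec:sq}.

\smallskip
\noindent\textbf{Standing assumption.} \emph{$K\subset H_1(M,\Q)$ is a $\Gamma$-invariant symplectic subspace of dimension $2m\geq2$, and $\Gamma$ acts on $V=\R\otimes_\Q K$ through a Zariski dense subgroup of $Sp(V)$.}
\smallskip

We equip $V$ with the intersection form $\la\cdot,\cdot\ra$ and the Hodge norm of $\omega$, so that $|\la u,v\ra|\leq\|u\|\|v\|$. The symbol $\perp$ denotes symplectic orthogonality inside $V$.

Choose smooth closed $1$-forms $\alpha_v$, linear in $v\in V$ and vanishing near the zeros of $\omega$, with $\int_c\alpha_v=\la v,[c]\ra$ for closed $c$. The \emph{displacement} $\sigma(c)\in V$ of a path $c$ is defined by
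\[\la v,\sigma(c)\ra=\int_c\alpha_v\qquad(v\in V).\]
It is additive and $\|\sigma(c)\|\leq C|c|$. For closed $c$ it is the symplectic projection of $[c]$ to $V$.

\begin{lemma}\label{lem:affine}
There is $C_0\geq1$ such that for every $A\in\Gamma$ and every path $c$,
\[\|A|_V\|\leq C_0\|DA\|,\qquad\|\sigma(Ac)-A\sigma(c)\|\leq C_0\|DA\|.\]
Moreover, $\sigma(Ac)-A\sigma(c)$ is the increment along $c$ of a continuous function $M\to V$ depending only on $A$.
\end{lemma}

\begin{proof}
For closed $c$ we have $A\sigma(c)=\sigma(Ac)$ and $|Ac|\leq\|DA\||c|$. Finitely many such $\sigma(c)$ span $V$, which gives the first bound. Since $\sigma(Ac)-A\sigma(c)$ vanishes on closed paths, it depends only on the endpoints of $c$, and it does so continuously. Evaluating it on a shortest path gives the second bound.
\end{proof}

For independent $\gamma_1,\dots,\gamma_d\in K\cap H_1(M,\Z)$ put $\la\gamma,v\ra=(\la\gamma_i,v\ra)_{i\leq d}$. Fix $x_0\in M$. We realize the cover as
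\[\wM_\gamma=\{(x,y)\in M\times\R^d:\ y\in\la\gamma,\sigma(c)\ra+\Z^d\text{ for a path $c$ from $x_0$ to $x$}\},\]
with the flow $\widetilde\varphi^\theta_t(x,y)=(\varphi^\theta_tx,\,y+\la\gamma,\sigma(c^\theta_{x,t})\ra)$. Complete $\gamma$ to a basis $\beta$ of $K$ consisting of integer classes. We call $\wM_\beta$ the \emph{maximal cover}. It projects to $\wM_\gamma$ by forgetting the last $2m-d$ coordinates.

\begin{definition}
The maximal cover \emph{splits} over $\wM_\gamma$ in direction $\theta$ if this projection has a measurable section which is defined on an invariant set of full measure and commutes with the flows.
\end{definition}

Finally, let $\ell_r(\theta,x,T)=\Leb\{|t|\leq T:\|\sigma(c^\theta_{x,t})\|\leq r\}$. The \emph{return exponent} is
\begin{equation}\label{eq:rho}
\rho=\lim_{r\to\infty}\liminf_{T\to\infty}\frac{\log\ell_r(\theta,x,T)}{\log T}\in[0,1].
\end{equation}
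By Lemma~\ref{lem:affine} it is a $\Gamma$-invariant function of $(\theta,x)$. We will see in Section~\ref{sec:teich} that it is a.e.\ constant.

\section{Cocycles for flows and essential values}\label{sec:cocycles}

Let $(\varphi_t)$ be an ergodic directional flow on $M$ and let $\phi(x,t)\in\R^k$ be a Borel cocycle, defined on all complete orbits. Its \emph{extension} is the flow $(x,y)\mapsto(\varphi_tx,y+\phi(x,t))$ on $M\times\R^k$. A vector $v$ is a \emph{period} if $F(x,y+v)=F(x,y)$ a.e.\ for every measurable invariant function $F$. The periods form a closed subgroup $\Per(\phi)$, which is the group of essential values (see \cite{Sch}).

Three facts follow directly from the definition. The extension is ergodic if and only if $\Per(\phi)=\R^k$. Adding a coboundary does not change $\Per(\phi)$. If $\Per(\phi)$ is a linear subspace $N$, then $\phi\bmod N$ has no non-zero period.

\begin{lemma}\label{lem:model}
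There is a compact metric space $Y$ with a continuous action $(\tau_v)_{v\in\R^k}$ such that every $\phi$ as above admits a Borel map $\pi:M\to Y$ with the following properties.
\begin{itemize}
\item[(i)] $\pi(\varphi_tx)=\tau_{\phi(x,t)}\pi(x)$ for all $t$ and all $x$ with complete orbit.
\item[(ii)] The stabilizer of $\pi(x)$ is $\Per(\phi)$ for a.e.\ $x$.
\end{itemize}
If the flow and the cocycle depend on a parameter in a Borel way, so does $\pi$.
\end{lemma}

\begin{proof}
Let $p(x,y)=e^{-|y|}$, and choose continuous $f_j:M\times\R^k\to[0,1]$ whose span is dense in $L^1(p\,d\mu\,dy)$. Put
\[F_j(x,y)=\limsup_{T\to\infty}\frac{\int_{-T}^T(pf_j)(\varphi_tx,y+\phi(x,t))\,dt}{\int_{-T}^Tp(\varphi_tx,y+\phi(x,t))\,dt}.\]
This function is constant along every complete orbit. Indeed, either both integrals converge, or the denominator tends to infinity while a shift of the starting point changes each integral by a bounded amount. By Hopf's ratio ergodic theorem (and Fubini's theorem on the dissipative part), $F_j$ is the conditional expectation of $f_j$ on the invariant $\sigma$-algebra for $p\,d\mu\,dy$. Hence the $F_j$ span a dense subspace of the integrable invariant functions.

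Let $Y$ be the countable power of $\{f\in L^\infty(\R^k):0\leq f\leq1\}$ with the weak$^*$ topology, let $\tau_vf=f(\cdot-v)$, and put $\pi(x)=(F_j(x,\cdot))_j$. Then (i) and the last claim hold. The stabilizer of $\pi(x)$ is a Borel function of $x$ which is constant on orbits, so it equals a fixed subgroup a.e. This subgroup consists of the common periods of the $F_j$, so it is $\Per(\phi)$.
\end{proof}

\section{The Teichm\"uller flow and the Kontsevich-Zorich cocycle}\label{sec:teich}

For $h\in SL(2,\R)$ let $\theta(h)$ and $\eta(h)$ be the directions which $h$ sends to the vertical and to the horizontal. Let $\F\subset SL(2,\R)$ be the fundamental domain for the right action of $D\Gamma$ lying over a Dirichlet polygon, with normalized Haar measure. The function $\log\|h\|$ is integrable on $\F$. The law of $\theta(h)$ is equivalent to Lebesgue measure, and the law of $(\theta(h),\eta(h))$ is absolutely continuous. A $\Gamma$-invariant property of pairs which holds at $(\theta(h),\eta(h))$ for a.e.\ $h\in\F$ holds a.e.\ on $\PP^2$.

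Let $g_t=\operatorname{diag}(e^t,e^{-t})$. For $n\in\Z$ define $A_n=A_n(h)\in\Gamma$ by
\[S^nh:=g_n\,h\,DA_n^{-1}\in\F.\]
Then $A_{n+k}(h)=A_k(S^nh)A_n(h)$, $\theta(S^nh)=A_n\theta(h)$ and $\eta(S^nh)=A_n\eta(h)$. The map
\[\widehat S(h,x)=(Sh,A_1x)\]
on $\F\times M$ is the action of $g_1$ on $(SL(2,\R)\times M)/\Gamma$. The group $SL(2,\R)$ acts ergodically on this space because $\Gamma$ contains a pseudo-Anosov map. So $\widehat S$ is ergodic by Moore's theorem. In particular $\rho$ is a.e.\ constant.

Put $b_n=C_0\|DA_1(S^{n-1}h)\|$. The function $\log b_1$ is integrable, so $\log b_n$ and $\log\|S^nh\|$ are $o(|n|)$ for a.e.\ $h$. For a path $c$ write $\sigma_n=\sigma(A_nc)$. Lemma~\ref{lem:affine} gives, for $v\in V$ and $l<n$,
\begin{gather}
|\la A_nv,\sigma_n\ra-\la A_lv,\sigma_l\ra|\leq\sum_{l<k\leq n}b_k\|A_kv\|,\label{eq:tel}\\
1+\|\sigma_{n-1}\|\leq2b_n(1+\|\sigma_n\|).\label{eq:step}
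\end{gather}
If $c$ is a segment in direction $\theta(h)$, then also
\begin{equation}\label{eq:short}
\|\sigma_n\|\leq C|A_nc|\leq C\|h\|\,\|S^nh\|\,e^{-n}|c|.
\end{equation}

\subsection{Lyapunov exponents and the Oseledets flag}
The Hodge norm of $v$ at $g_nh\cdot\omega$ differs from $\|A_nv\|$ by a factor of at most $\|S^nh\|$ (\cite{Fo}). Thus $A_n|_V$ has the Lyapunov exponents of the Kontsevich-Zorich cocycle on $V$. Zariski density implies that they are simple. This is \cite[Theorem~1(b)]{EMa}, whose proof applies to the lattice $\Gamma$ unchanged. We denote the positive exponents by $\chi_1>\dots>\chi_m$, and put $\chi_{m+1}=-\chi_m$ and
\[\Lambda_d=\chi_1+\dots+\chi_d\qquad(d\leq m).\]

The forward Oseledets filtration of $h$ depends only on $\theta(h)$. The backward filtration is the forward filtration of $h$ rotated by $\pi/2$, so it is the same function of $\eta(h)$. Hence on a $\Gamma$-invariant set $\PP_0\subset\PP$ of full measure there is an equivariant Borel family of isotropic flags
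\[0=U_0(\xi)\subset U_1(\xi)\subset\dots\subset U_m(\xi),\]
where $U_i(\xi)$ is the $i$-dimensional space most contracted in direction $\xi$.

Call $(\theta,\eta)\in\PP_0^2$ \emph{transverse} if $U_i(\theta)\cap U_i(\eta)^\perp=0$ for all $i\leq m$. In this case $U_i(\eta)\cap U_{i-1}(\theta)^\perp$ is a line. Let $e_i(\theta,\eta)$ be a Borel choice of a unit vector in it. Then $e_1,\dots,e_i$ span $U_i(\eta)$. Write $e_i(h)=e_i(\theta(h),\eta(h))$. For a.e.\ $h$ we have $A_ne_i(h)=\pm\|A_ne_i(h)\|\,e_i(S^nh)$, and Oseledets' theorem gives
\begin{equation}\label{eq:osel}
\begin{gathered}
\lim_{n\to\pm\infty}\tfrac1n\log\|A_ne_i(h)\|=\chi_i,\\
\limsup_{n\to+\infty}\tfrac1n\log\|A_nv\|\leq\chi_{i+1}\quad\text{for }v\in U_i(\theta(h))^\perp.
\end{gathered}
\end{equation}

The next estimates are well known, see \cite{Fo}, \cite{DHL} and \cite[Theorem~4.4]{FH}.

\begin{lemma}\label{lem:dev}
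For a.e.\ $\theta$ the following holds, where $c$ ranges over segments in direction $\theta$.
\begin{itemize}
\item[(a)] If $v\in U_m(\theta)$, then $\sup_c|\la v,\sigma(c)\ra|<\infty$.
\item[(b)] If $v\in U_{i-1}(\theta)^\perp$ and $i\leq m$, then $\sup_{|c|\leq T}|\la v,\sigma(c)\ra|\leq T^{\chi_i+o(1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Use \eqref{eq:tel} with $l=0$, together with \eqref{eq:short} and \eqref{eq:osel}. For (a) let $n\to\infty$, noting that $U_m^\perp=U_m$. For (b) take $n=\lceil\log T\rceil$.
\end{proof}

Identify $\PP$ with the boundary of the unit disc $\D$, on which $\Gamma$ acts by M\"obius maps. Let $\nu_z$ be the harmonic measure seen from $z\in\D$. The following two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:gen}
Let $1\leq i\leq m$.
\begin{itemize}
\item[(a)] If $W\subset V$ has dimension $i$, then $V=W\oplus U_i(\xi)^\perp$ for a.e.\ $\xi$. In particular, for each $\theta\in\PP_0$ the pair $(\theta,\xi)$ is transverse for a.e.\ $\xi$.
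\item[(b)] If $\theta\in\PP_0$ and $s\in V\setminus U_{i-1}(\theta)$, then $\la e_i(\theta,\xi),s\ra\neq0$ for a.e.\ $\xi$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:tight}
There is $R>1$ with the following property. For all $\theta\in\PP_0$, $s\in V$, $z\in\D$ and non-empty $I\subset\{1,\dots,m\}$ there is $a\geq0$ such that
\[\nu_z\Big\{\xi:\ a\leq\max_{i\in I}|\la e_i(\theta,\xi),s\ra|\leq Ra\Big\}\geq\frac34.\]
\end{lemma}

\section{Non-ergodicity}\label{sec:nonerg}

\begin{theorem}\label{thm:crit}
Let $\gamma_1,\dots,\gamma_d\in K\cap H_1(M,\Z)$ be independent. Suppose that $d\geq m$, or that $d<m$ and $\Lambda_d>1-\rho$. Then for a.e.\ $\theta$ the maximal cover splits over $\wM_\gamma$, and the flow $(\widetilde\varphi^\theta_t)$ on $\wM_\gamma$ has a measurable real first integral which is injective on a.e.\ fiber over $M$. In particular the flow is not ergodic.
\end{theorem}

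\subsection{The Oseledets extension}
Fix $d\leq m$. For a transverse pair $(\theta,\eta)$, the \emph{Oseledets extension} of rank $d$ is the extension of $(\varphi_t^\theta)$ by the cocycle
\[\phi_{\theta,\eta}(x,t)=\big(\la e_i(\theta,\eta),\sigma(c^\theta_{x,t})\ra\big)_{i\leq d}\in\R^d.\]

\begin{lemma}\label{lem:I}
There is $I\subset\{1,\dots,d\}$ such that for a.e.\ $(\theta,\eta)$,
\[\Per(\phi_{\theta,\eta})=\{y\in\R^d:y_i=0\text{ for all }i\in I\}.\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:affine}, each $A\in\Gamma$ carries $\phi_{\theta,\eta}$ to $\phi_{A\theta,A\eta}$, up to a coboundary, a rescaling of time and a diagonal matrix. So the stated equality is a $\Gamma$-invariant property, and $N(h)=\Per(\phi_{\theta(h),\eta(h)})$ satisfies
\[N(S^nh)=\Delta_nN(h),\qquad\Delta_n=\operatorname{diag}\big(\pm\|A_ne_i(h)\|^{-1}\big)_{i\leq d}.\]
By Lemma~\ref{lem:model}, $N$ is a measurable map to the compact metrizable space of closed subgroups of $\R^d$. By Poincar\'e recurrence, $N(h)$ is a limit point of $\Delta_nN(h)$ for a.e.\ $h$.

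Let $E$ be the linear span of $N(h)$. Since $N(h)$ is cocompact in $E$ and $\Delta_n\to0$, the sequences $\Delta_nN(h)$ and $\Delta_nE$ have the same limit points. The entries of $\Delta_n$ have distinct exponential rates, so an echelon basis of $E$ shows that $\Delta_nE$ converges to a coordinate subspace. Thus $N(h)$ is a coordinate subspace. It is then $S$-invariant, hence a.e.\ constant.
\end{proof}

The Oseledets extension is ergodic for a.e.\ pair exactly when $I=\emptyset$.

\begin{proposition}\label{prop:erg}
If $I=\emptyset$, then $\Lambda_d\leq1-\rho$.
\end{proposition}

\begin{proof}
For $i\leq d$ put $\bar e_i(h)=e_i(h)/\sup_{k\leq0}\|A_ke_i(h)\|$. Then
\[A_1\bar e_i(h)=\pm a_i(h)\,\bar e_i(Sh),\qquad a_i(h)=\frac{\sup_{k\leq1}\|A_ke_i(h)\|}{\sup_{k\leq0}\|A_ke_i(h)\|}\in[1,b_1].\]
The Birkhoff sums of $\log a_i$ telescope, so \eqref{eq:osel} gives $\int\log a_i=\chi_i$. Define
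\[\Phi_i(h,c)=\lim_{n\to-\infty}\la A_n\bar e_i(h),\sigma(A_nc)\ra.\]
These are versions of Bufetov's functionals \cite{Bu}. By \eqref{eq:tel} and \eqref{eq:osel} the limit exists uniformly in $c$. So by Lemma~\ref{lem:affine} it differs from $\la\bar e_i(h),\sigma(c)\ra$ by the increment of a continuous function. It satisfies
\begin{equation}\label{eq:Phi}
\Phi_i(h,c)=\pm a_i(h)\,\Phi_i(Sh,A_1c).
\end{equation}

Let $c^h_{x,t}$ be the vertical segment of $h\cdot\omega$ which starts at $x$ and has signed length $t$ on that surface. For a box $B\subset\R^d$ put
\[L_n(B)=\Leb\big\{|t|\leq e^n:(\Phi_i(h,c^h_{x,t}))_{i\leq d}\in B\big\}.\]
The extension by $(\Phi_i)_{i\leq d}$ is ergodic because $I=\emptyset$. Hence for a.e.\ $(h,x)$ and all boxes $B,B'$,
\begin{equation}\label{eq:hopf}
L_n(B)/L_n(B')\longrightarrow\operatorname{vol}(B)/\operatorname{vol}(B').
\end{equation}
Indeed, Hopf's theorem gives this for rational boxes and almost every starting point $(x,y)$. One passes to all boxes by monotonicity and then translates $y$ to $0$.

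Put $f_n(h,x)=\log L_n([-1,1]^d)$. This is finite and non-decreasing in $n$. Since $A_1c^h_{x,t}=c^{Sh}_{A_1x,\,t/e}$, formula \eqref{eq:Phi} yields
\[D_n:=f_{n+1}-f_n\circ\widehat S=1+\log\frac{L_{n+1}([-1,1]^d)}{L_{n+1}(\prod_i[-a_i,a_i])}.\]
Thus $D_n\leq1$, and $D_n\to1-\sum_i\log a_i$ a.e. Fatou's lemma gives $\limsup\int D_n\leq1-\Lambda_d$.

The coboundary $f_n-f_n\circ\widehat S$ is at most $D_n$, so it is bounded above. Its Birkhoff averages tend to $0$ in measure, so it is integrable with integral zero. Therefore $\int(f_{n+1}-f_n)=\int D_n$. Summing, and applying Fatou's lemma to $(f_n-f_0)/n\geq0$, we get
\[\int\liminf_{n\to\infty}\frac{f_n}n\leq1-\Lambda_d.\]
Finally, $\|\sigma(c)\|\leq r$ confines $(\Phi_i(h,c))_i$ to a box depending only on $h$ and $r$. So \eqref{eq:hopf} gives $\rho\leq\liminf f_n/n$ a.e.
\end{proof}

\subsection{The drift argument}
We now vary $\eta$ with $\theta$ fixed. This changes the cocycle and leaves the flow unchanged.

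\begin{proposition}\label{prop:drift}
Suppose that $I\neq\emptyset$. There is a set $\LL'\subset\PP^2\times M$, of measure arbitrarily close to full, such that for every $Q>0$ there is $C>0$ with the following property. If $c$ is a segment in direction $\theta$ from $x$ to $x'$, and both $(\theta,\eta,x)$ and $(\theta,\eta,x')$ lie in $\LL'$, then
\[\max_{i\leq d}|\la e_i(\theta,\eta),\sigma(c)\ra|\leq Q\quad\Longrightarrow\quad\|\sigma(c)\|\leq C.\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:I}, the coordinates of $\phi_{\theta,\eta}$ with indices in $I$ form an $\R^I$-valued cocycle with no non-zero period. Let $\pi(\theta,\eta,x)\in Y$ be the map which Lemma~\ref{lem:model} attaches to it. By Lusin's theorem there is a compact set $\LL\subset\PP^2\times M$ of almost full measure on which:
\begin{itemize}
\item $(\theta,\eta)$ is transverse and the orbit of $x$ in direction $\theta$ is complete;
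\item the flag of $\theta$, the vectors $e_i(\theta,\eta)$ and the map $\pi$ are continuous;
\item the stabilizer of $\pi(\theta,\eta,x)$ is trivial.
\end{itemize}
Write $\LL_{\theta,x}=\{\xi:(\theta,\xi,x)\in\LL\}$. By Fatou's theorem on radial limits, and then by Egorov's theorem, there is $\LL'\subset\LL$ of almost full measure such that
\begin{equation}\label{eq:dens}
\nu_{r\eta}(\LL_{\theta,x})\to1\text{ as }r\to1,\quad\text{uniformly for }(\theta,\eta,x)\in\LL'.
\end{equation}

Suppose that the claim fails for some $Q$. Take counterexamples $(\theta_k,\eta_k,x_k,x_k')$ whose displacements $s_k$ satisfy $\|s_k\|\to\infty$. We may assume that they converge to $(\theta,\eta,x,x')$ and that $s_k/\|s_k\|\to s$. Put
\[v_k(\xi)=\big(\la e_i(\theta_k,\xi),s_k\ra\big)_{i\in I},\qquad Z_k=\{\xi:|v_k(\xi)|\leq Q+1\}.\]
By Lemma~\ref{lem:model}(i), whenever $(\theta_k,\xi)$ is transverse,
\begin{equation}\label{eq:pi}
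\pi(\theta_k,\xi,x_k')=\tau_{v_k(\xi)}\pi(\theta_k,\xi,x_k).
\end{equation}

The unit vector $s$ is orthogonal to $U_d(\eta)$, so $s\notin U_d(\theta)$ by transversality. By Lemma~\ref{lem:gen} and the convergence of the flags of $\theta_k$, we have $|v_k(\xi)|\to\infty$ for a.e.\ $\xi$. Hence $\nu_z(Z_k)\to0$ uniformly for $z$ in compact subsets of $\D$.

On the other hand, $v_k$ is continuous on $\LL_{\theta_k,x_k}$ and $|v_k(\eta_k)|\leq Q$. So for fixed $k$, \eqref{eq:dens} gives $\nu_{r\eta_k}(Z_k)\to1$ as $r\to1$. For large $k$ there is therefore $z_k=r_k\eta_k$ with $\nu_{z_k}(Z_k)=1/2$, and $r_k\to1$.

Apply Lemma~\ref{lem:tight} to $\theta_k$, $s_k$ and $z_k$. The resulting set meets $Z_k$, so $a\leq Q+1$. It follows that
\[\nu_{z_k}\{\xi:\ Q+1<|v_k(\xi)|\leq R(Q+1)\}\geq\tfrac14.\]
The measures $\nu_{z_k}$ converge to the Dirac mass at $\eta$. Using \eqref{eq:dens} we can choose $\xi_k$ in the last set and in $\LL_{\theta_k,x_k}\cap\LL_{\theta_k,x_k'}$, with $\xi_k\to\eta$. Along a subsequence $v_k(\eta_k)\to v$ and $v_k(\xi_k)\to v'$, where $|v|\leq Q$ and $|v'|\geq Q+1$. Passing to the limit in \eqref{eq:pi}, first with $\xi=\eta_k$ and then with $\xi=\xi_k$, we obtain
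\[\tau_v\pi(\theta,\eta,x)=\pi(\theta,\eta,x')=\tau_{v'}\pi(\theta,\eta,x).\]
This is impossible, since $(\theta,\eta,x)\in\LL$ and $v\neq v'$.
\end{proof}

\subsection{From the Oseledets extension to the cover}

\begin{proposition}\label{prop:transfer}
Let $\gamma_1,\dots,\gamma_d\in K\cap H_1(M,\Z)$ be independent. Suppose that $d\geq m$, or that $d<m$ and $I\neq\emptyset$. Then for a.e.\ $\theta$ there are Borel sets $B_1\subset B_2\subset\dots\subset M$ with $\mu(B_j)\to1$, and constants $C_j$, such that every segment $c$ in direction $\theta$ with both ends in $B_j$ satisfies
\begin{equation}\label{eq:control}
|\la\gamma,\sigma(c)\ra|\leq j\quad\Longrightarrow\quad\|\sigma(c)\|\leq C_j.
\end{equation}
\end{proposition}

\begin{proof}
Let $W$ be the real span of $\gamma$. If $d\geq m$, then $V=W+U_m(\theta)$ for a.e.\ $\theta$ by Lemma~\ref{lem:gen}(a). Lemma~\ref{lem:dev}(a) then gives \eqref{eq:control} with $B_j=M$.

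Assume now that $d<m$, and put $\delta=(\chi_d-\chi_{d+1})/2$. The function
\[q(h)=\max_{i\leq d}\sum_{k\leq0}b_k\|A_ke_i(h)\|\]
is finite a.e. Choose $\LL'$ as in Proposition~\ref{prop:drift} and $Q$ so that
\[\mathcal G=\{(h,x):(\theta(h),\eta(h),x)\in\LL',\ q(h)\leq Q-1\}\]
has measure greater than $1/2$. Let $C$ be the constant that the proposition assigns to $Q$. Fix $0<\kappa<1/2$ with $\kappa\int\log(2b_1)<\delta/4$.

Fix a typical $h$ and put $\theta=\theta(h)$, $e_i=e_i(h)$. Let $B_j$ be the set of $x$ such that, for every $n\geq j$, more than half of the integers $k\in[(1-\kappa)n,n)$ satisfy $\widehat S^k(h,x)\in\mathcal G$. Birkhoff's theorem gives $\mu(B_j)\to1$. Let $c$ be a segment with ends $x,x'\in B_j$ and $|\la\gamma,\sigma(c)\ra|\leq j$. Below, ``large'' means larger than a bound depending only on $h$ and $j$.

By Lemma~\ref{lem:gen}(a) we can write $e_i=w_i+v_i$ for $i\leq d$, with $w_i\in W$ and $v_i\in U_d(\theta)^\perp$. Applying \eqref{eq:tel} to $w_i$ gives
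\[|\la A_ne_i,\sigma_n\ra|\leq|\la w_i,\sigma_0\ra|+\sum_{k=1}^nb_k\|A_ke_i\|+\sum_{k=1}^nb_k\|A_kv_i\|+\|A_nv_i\|\,\|\sigma_n\|.\]
The first term is bounded in terms of $h$ and $j$. The second is at most $q(S^nh)\|A_ne_i\|$. By \eqref{eq:osel} and $\chi_{d+1}>0$, the third term and $\|A_nv_i\|$ are at most $e^{(\chi_{d+1}+o(1))n}$. Dividing by $\|A_ne_i\|\geq e^{(\chi_d-o(1))n}$, we get for large $n$
\begin{equation}\label{eq:shadow}
\max_{i\leq d}|\la e_i(S^nh),\sigma_n\ra|\leq q(S^nh)+e^{-\delta n}(1+\|\sigma_n\|).
\end{equation}

Let $n\geq0$ be the least integer with $\|\sigma_n\|\leq C$. It exists by \eqref{eq:short}. Suppose that $n$ is large. Then some $k\in[(1-\kappa)n,n)$ has both $\widehat S^k(h,x)$ and $\widehat S^k(h,x')$ in $\mathcal G$. By \eqref{eq:step}, Birkhoff's theorem and the choice of $\kappa$,
\[1+\|\sigma_k\|\leq(1+C)\prod_{(1-\kappa)n<l\leq n}2b_l\leq(1+C)e^{\delta n/4}\leq e^{\delta k}.\]
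So at time $k$ the right side of \eqref{eq:shadow} is at most $Q$. Proposition~\ref{prop:drift}, applied to the segment $A_kc$, gives $\|\sigma_k\|\leq C$. This contradicts the choice of $n$.

Hence $n$ is bounded in terms of $h$ and $j$. By \eqref{eq:step}, so is $\|\sigma_0\|=\|\sigma(c)\|$.
\end{proof}

\begin{lemma}\label{lem:split}
If the conclusion of Proposition~\ref{prop:transfer} holds for $\theta$, then the maximal cover splits over $\wM_\gamma$ in direction $\theta$.
\end{lemma}

\begin{proof}
Let $X_j=\{(x,y)\in\wM_\gamma:x\in B_j,\ |y|\leq j/2\}$. For a.e.\ $(x,y)$ there is a least $j$ such that the orbit of $(x,y)$ spends positive time in $X_j$. With this $j$ and $i>d$, put
\[H_i(x,y)=\operatorname{ess\,sup}\big\{\la\beta_i,\sigma(c^\theta_{x,t})\ra:\ \widetilde\varphi^\theta_t(x,y)\in X_j\big\}.\]
Any two such times bound a segment to which \eqref{eq:control} applies, so $H=(H_i)_{i>d}$ is finite. Write the points of $\wM_\beta$ as $(x,y,y')$. The function $y'+H(x,y)$ is invariant under the flow. The invariant set on which it lies in $[0,1)^{2m-d}$ has exactly one point over $(x,y)$, so it is the graph of the required section.
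\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
If $d<m$, then $I\neq\emptyset$ by Proposition~\ref{prop:erg}. In both cases Proposition~\ref{prop:transfer} and Lemma~\ref{lem:split} give the splitting.

Let $u=\sum_iu_i\beta_i$ span $U_1(\theta)$. By Lemma~\ref{lem:gen}(a) with $i=1$, a given non-zero linear form vanishes on $U_1(\theta)$ only for a null set of $\theta$. So for a.e.\ $\theta$ the numbers $u_1,\dots,u_{2m}$ are rationally independent. By Lemma~\ref{lem:dev}(a), the function
\[F(x,y)=\sum_{i=1}^{2m}u_iy_i+\sup_{t\in\R}\la u,\sigma(c^\theta_{x,t})\ra\]
is finite on $\wM_\beta$. It is invariant under the flow and injective on the fibers over $M$. Its composition with the section $\wM_\gamma\to\wM_\beta$ has the same two properties.
\end{proof}

\begin{remark}
For non-ergodicity, $\gamma$ need not lie in $K$. It is enough that its rational span meets $K$ in a subspace whose dimension satisfies the hypothesis of Theorem~\ref{thm:crit}. Choose a basis $\gamma'$ of this subspace among integer combinations of the $\gamma_i$, and pull the first integral back from $\wM_{\gamma'}$.
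\end{remark}

\section{Recurrence}\label{sec:rec}

When the maximal cover splits, its flow is isomorphic to the product of the flow on $\wM_\gamma$ with the identity on $\Z^{2m-d}$. This has the following consequence.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:crit}, for a.e.\ $\theta$ the flow on $\wM_\gamma$ is recurrent if and only if the flow on the maximal cover is recurrent.
\end{corollary}

Counting returns shows that the threshold $1-\rho$ for splitting cannot be lowered.

\begin{theorem}\label{thm:conv}
Let $\gamma_1,\dots,\gamma_d\in K\cap H_1(M,\Z)$ be independent, with $d\leq m$ and $\Lambda_d<1-\rho$. Then for a.e.\ $\theta$ the maximal cover does not split over $\wM_\gamma$. Moreover, the Oseledets extension of rank $d$ is ergodic for a.e.\ $(\theta,\eta)$.
\end{theorem}

\begin{proof}
Let $\theta$ be typical and let $W$ be the real span of $\gamma$. Let $N_T$ be the number of cubes $n+[0,1)^d$, $n\in\Z^d$, which contain $\la\gamma,\sigma(c)\ra$ for some segment $c$ in direction $\theta$ with $|c|\leq T$. Since $V=W\oplus U_d(\theta)^\perp$, the space $W$ has a basis with $w_i\in U_{i-1}(\theta)^\perp$. Lemma~\ref{lem:dev}(b) gives $N_T\leq T^{\Lambda_d+o(1)}$.

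Suppose that a section exists in direction $\theta$. Choose $B\subset M$ of positive measure such that the section is defined and has bounded coordinates at all $(x,y)\in\wM_\gamma$ with $x\in B$ and $|y|\leq2$. Each fiber contains a point with $|y|\leq1$. So there is $r$ such that segments with both ends in $B$ and $|\la\gamma,\sigma(c)\ra|\leq1$ satisfy $\|\sigma(c)\|\leq r$.

Given $x$, sort the times $t\in[0,T]$ with $\varphi^\theta_tx\in B$ according to the cube containing $\la\gamma,\sigma(c^\theta_{x,t})\ra$. If $t$ belongs to the class $J$, then $\ell_r(\theta,\varphi^\theta_tx,T)\geq\Leb(J)$. Hence
\[\int_0^T\frac{1_B(\varphi^\theta_tx)}{\ell_r(\theta,\varphi^\theta_tx,T)}\,dt\leq N_T,\qquad\text{and so}\qquad\int_B\frac{d\mu(x)}{\ell_r(\theta,x,T)}\leq T^{\Lambda_d-1+o(1)}.\]
Markov's inequality and the Borel-Cantelli lemma along $T=2^k$ show that the lower limit in \eqref{eq:rho} is at least $1-\Lambda_d$ for a.e.\ $x\in B$. This contradicts $\Lambda_d<1-\rho$ and proves the first claim.

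By Proposition~\ref{prop:transfer} and Lemma~\ref{lem:split}, the first claim forces $d<m$ and $I=\emptyset$. This is the second claim.
\end{proof}

\section{Square-tiled surfaces}\label{sec:sq}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}]
A square-tiled surface is a Veech surface, and $K=\ker(\hol)\cap H_1(M,\Q)$ is an invariant symplectic subspace of dimension $2g-2$. Zariski density passes to finite index subgroups because $Sp(V)$ is connected. So the standing assumption holds with $m=g-1$ and $\chi_i=\lambda_{i+1}$. Apply Theorems~\ref{thm:crit} and~\ref{thm:conv}, and recall that $\rho\geq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We may assume $d<g-1$. For a surface in $\mathcal H(m_1,\dots,m_n)$, the Eskin-Kontsevich-Zorich formula \cite[Theorem~1]{EKZ} states that
\[\lambda_1+\dots+\lambda_g=\frac1{12}\sum_{j=1}^n\frac{m_j(m_j+2)}{m_j+1}+\frac{\pi^2}3c_{area},\]
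where $c_{area}\geq0$ is a Siegel-Veech constant. As $\sum m_j=2g-2$, the right side exceeds $(g-1)/6$. The exponents are decreasing and $\lambda_1=1$, so
\[\lambda_2+\dots+\lambda_{d+1}\geq\frac d{g-1}(\lambda_2+\dots+\lambda_g)>d\Big(\frac16-\frac1{g-1}\Big).\]
The last expression is at least $1$ if $12\leq d<g-1$, and also if $d\geq7$ and $g\geq43$. This proves (i) and (ii).

For a Teichm\"uller curve, $\lambda_1+\dots+\lambda_k\geq w_1+\dots+w_k$, where the $w_i$ are the normalized Harder-Narasimhan slopes of the Hodge bundle (\cite[Corollary~5.1]{EKMZ}). By Yu and Zuo \cite{YZ}, $w_i=1-2(i-1)/N$, with $N=2g-1$ in $\mathcal H^{hyp}(2g-2)$ and $N=2g$ in $\mathcal H^{hyp}(g-1,g-1)$. If $2\leq d<g-1$, then $g\geq4$ and
\[\lambda_2+\lambda_3\geq2-\frac6{2g-1}\geq\frac87.\]
This proves (iii).
\end{proof}

\appendix
\section{Distribution of the Oseledets flag}\label{app}

Fix $1\leq i\leq m$. Let $P_i\subset\bigwedge^iV$ be the span of the Pl\"ucker vectors of isotropic $i$-planes, and let $\zeta(\xi)\in P_i$ be a unit Pl\"ucker vector of $U_i(\xi)$. The first lemma follows a classical argument of Furstenberg.

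\begin{lemma}\label{lem:sub}
For every proper linear subspace $E\subset P_i$, the set $Z(E)=\{\xi:\zeta(\xi)\in E\}$ is null.
\end{lemma}

\begin{proof}
Take a subspace $E\subset P_i$ of least dimension such that $Z(E)$ has positive measure. The sets $Z(AE)=AZ(E)$, for distinct subspaces $AE$ with $A\in\Gamma$, are disjoint modulo null sets. The union of their Cartesian squares is a $\Gamma$-invariant subset of $\PP^2$ of positive measure. It has full measure by ergodicity of the geodesic flow. This is possible only if there is a single such set, so $E$ is $\Gamma$-invariant. By Zariski density it is $Sp(V)$-invariant. It contains the Pl\"ucker vector of one isotropic $i$-plane, hence of all of them by Witt's theorem. Thus $E=P_i$.
\end{proof}

For $\theta\in\PP_0$ choose a basis $u_1,\dots,u_{i-1}$ of $U_{i-1}(\theta)$. Let $T_\theta:P_i\to V$ be the contraction with the linear forms $\la\cdot,u_1\ra,\dots,\la\cdot,u_{i-1}\ra$. If $(\theta,\xi)$ is transverse, then $T_\theta\zeta(\xi)$ is a non-zero vector of $U_i(\xi)\cap U_{i-1}(\theta)^\perp$. Therefore
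\begin{equation}\label{eq:ratio}
|\la e_i(\theta,\xi),s\ra|=\frac{|\la T_\theta\zeta(\xi),s\ra|}{\|T_\theta\zeta(\xi)\|}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:gen}]
(a) The determinant of the pairing between $W$ and an $i$-plane is a linear form in the Pl\"ucker vector of that plane. By Lemma~\ref{lem:sub} it suffices to find one isotropic $i$-plane which pairs non-degenerately with $W$. Choose a symplectic basis $(p_j,q_j)_{j\leq m}$ of $V$ such that $W$ is spanned by $p_1,\dots,p_k,q_1,\dots,q_r$, where $r\leq k$ and $k+r=i\leq m$. The plane spanned by the vectors $p_j+q_{k+j}$ and $q_j+p_{k+j}$ for $j\leq r$, together with $q_{r+1},\dots,q_k$, is as required.

(b) Let $e\in U_{i-1}(\theta)^\perp\setminus U_{i-1}(\theta)$. Extend the isotropic family $u_1,\dots,u_{i-1},e$ to a symplectic basis, and let $u_j^*$ be the partner of $u_j$. Then $u_1^*\wedge\dots\wedge u_{i-1}^*\wedge e$ lies in $P_i$, and $T_\theta$ sends it to $\pm e$. So the image of $T_\theta$ contains $U_{i-1}(\theta)^\perp$. As $s\notin U_{i-1}(\theta)$, the form $\la T_\theta\,\cdot,s\ra$ is non-zero on $P_i$. Now use Lemma~\ref{lem:sub} and \eqref{eq:ratio}.
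\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
We prove the following claim. \emph{For every $\vep>0$ there is $R$ such that, for all $z\in\D$ and all non-zero linear maps $T,T'$ from $P_i$ to Euclidean spaces, the ratio $\|T\zeta\|/\|T'\zeta\|$ lies in some interval $[a,Ra]$ with $\nu_z$-probability at least $1-\vep$.} The lemma follows from \eqref{eq:ratio} by taking $\vep=1/(4m)$ and the largest of the numbers $a$ obtained for $i\in I$. If a numerator vanishes identically, the corresponding $a$ is $0$.

By equivariance we may move $z$ by an element of $\Gamma$, at the cost of changing $T$ and $T'$. By Harnack's inequality we may also move it a bounded hyperbolic distance. For each of the finitely many cusps of $\Gamma$, choose a half-plane model in which the cusp is at infinity and a multitwist $J\in\Gamma$ acts by $\xi\mapsto\xi+1$. It is enough to treat $z=\sqrt{-1}\,N$, with $N\geq1$ an integer, in one such model.

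Write $\xi=n+t$ with $n\in\Z$ and $t\in[0,1)$. Then $\zeta(\xi)$ is proportional to $J^n\zeta(t)$. The density of $\nu_z$ varies by a factor less than $3$ on each interval $[n,n+1)$. So we may assume that $t$ is uniform and that $n=\lfloor Ny\rfloor$, where $y$ is an independent standard Cauchy variable.

Since $J$ acts unipotently, $\|TJ^{Ny}w\|^2$ is a polynomial of bounded degree in $(y,w)\in\R\times P_i$. For each $y$ it is a non-negative quadratic form in $w$. Let $p_{T,N}$ be this polynomial divided by its norm in the space of such polynomials. It suffices to show that the random variables
\begin{equation}\label{eq:family}
\log p_{T,N}\big(\lfloor Ny\rfloor/N,\zeta(t)\big),\qquad T\neq0,\quad N\geq1,
\end{equation}
form a tight family, because the claim then follows by applying this to $T$ and $T'$.

Take any sequence $(T_k,N_k)$. Along a subsequence $p_{T_k,N_k}\to p\neq0$, and $N_k$ is either constant or tends to infinity. If $N_k=N$, then $p(y,w)=p(0,J^{Ny}w)$, so the form $p(y,\cdot)$ is non-zero for every $y$. If $N_k\to\infty$, then $\lfloor N_ky\rfloor/N_k\to y$, and $p(y,\cdot)$ is non-zero for all but finitely many $y$. A non-zero non-negative quadratic form vanishes only on a proper subspace. By Lemma~\ref{lem:sub}, in both cases \eqref{eq:family} converges almost surely along the subsequence to a finite limit. This proves tightness.
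\end{proof}

\end{document}
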